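# A short proof of the hydrostatic approximation under the no-slip boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furukawa, Giga and Kashiwabara proved that solutions of the scaled Navier–Stokes equations in a layer with no-slip boundary conditions converge to the solution of the primitive equations at rate $O(\varepsilon)$ in maximal $L^p$–$L^q$ regularity norms. We give a short proof in which the only parabolic result quoted is maximal regularity for the heat equation. The main observation is that, for small aspect ratio $\varepsilon$, the pressure created by the boundary is a small perturbation of the Dirichlet Laplacian. The proof covers all their exponents and the infinite time interval. It also shows that the error is $o(\varepsilon)$, so the vertical velocities converge as well.

## 1. Introduction

### Setting and results

Let $\Omega=\mathbb T^2\times(-1,1)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Points are written $(x,z)$, the subscript $H$ refers to the horizontal variable $x$, and $\bar f=\frac12\int_{-1}^1f\,dz$. The scaled Navier–Stokes equations for $u_\varepsilon=(v_\varepsilon,w_\varepsilon)$ are

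$$
\begin{aligned}
\partial_tv_\varepsilon-\Delta v_\varepsilon+u_\varepsilon\cdot\nabla v_\varepsilon+\nabla_H\Pi_\varepsilon&=0,\\
\varepsilon^2(\partial_tw_\varepsilon-\Delta w_\varepsilon+u_\varepsilon\cdot\nabla w_\varepsilon)+\partial_z\Pi_\varepsilon&=0,\\
\operatorname{div}u_\varepsilon=0,\qquad u_\varepsilon|_{\partial\Omega}&=0.
\end{aligned}\tag{SNS}
$$

The primitive equations for $u=(v,w)$ are

$$
\partial_tv-\Delta v+u\cdot\nabla v+\nabla_H\Pi=0,\qquad \partial_z\Pi=0,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0.\tag{PE}
$$

In particular, $w=-\operatorname{div}_H\int_{-1}^zv$ and $\operatorname{div}_H\bar v=0$.

For $1<p,q<\infty$ and $0<T\le\infty$, put

$$
X=B^{2-2/p}_{q,p}(\Omega),\qquad E_0(T)=L^p(0,T;L^q(\Omega)),
$$

$$
E_1(T)=\{f\in W^{1,p}(0,T;L^q(\Omega))\cap L^p(0,T;W^{2,q}(\Omega)):\ f|_{\partial\Omega}=0\}.
$$

We use the same symbols for vector fields. Pressures lie in $L^p(0,T;W^{1,q}(\Omega))$ and have spatial mean zero. The norms of $L^q(\Omega)$ and $W^{2,q}(\Omega)$ are $\|\cdot\|_q$ and $\|\cdot\|_{2,q}$, and

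$$
\|f\|_{E_1(T)}=\|\partial_tf\|_{E_0(T)}+\|f\|_{L^p(0,T;W^{2,q})}+\sup_{0\le t<T}\|f(t)\|_X .
$$

By the trace theorem, omitting the last term gives an equivalent norm for each $T$, uniformly for $T\ge1$.

**Theorem 1.** *Let $1/p+1/q\le1$ and $0<T\le\infty$, and let $u\in E_1(T)$ solve (PE). There are $\varepsilon_0,C>0$, depending only on $p$, $q$ and $\|u\|_{E_1(T)}$, with the following property. For $0<\varepsilon\le\varepsilon_0$, (SNS) has exactly one solution $u_\varepsilon\in E_1(T)$ with $u_\varepsilon(0)=u(0)$, and*

$$
\big\|\big(v_\varepsilon-v,\ \varepsilon(w_\varepsilon-w)\big)\big\|_{E_1(T)}\le C\varepsilon .\tag{1}
$$

*Moreover, the left side of (1) is $o(\varepsilon)$ as $\varepsilon\to0$. In particular, $w_\varepsilon\to w$ in $E_1(T)$.*

The existence theory for (PE) provides a solution with $v\in E_1(T)$ for every finite $T$ [7]. Since $w$ contains a derivative of $v$, the hypothesis $w\in E_1(T)$ needs a separate argument.

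**Theorem 2.** *Let $0<T\le\infty$ and*

$$
\frac1p\le\min\Big(1-\frac1q,\ \frac32-\frac2q\Big).\tag{2}
$$

*Let $u_0=(v_0,w_0)\in X$ be divergence free and vanish on $\partial\Omega$, and let $v_0\in B^s_{q,p}(\Omega)$ for some $s>2-2/p+1/q$. If $u=(v,w)$ solves (PE) with initial value $u_0$ and $v\in E_1(T)$, then $w\in E_1(T)$. Hence Theorem 1 applies to $u$.*

### Previous results

Azérad and Guillén [1] justified the hydrostatic approximation in the sense of weak convergence. With periodic boundary conditions, Li and Titi [11] obtained strong convergence at rate $O(\varepsilon)$ by energy methods. Furukawa, Giga, Hieber, Hussein, Kashiwabara and Wrona extended this to the $L^p$–$L^q$ setting [3] and later treated other scalings [4].

The no-slip case is due to Furukawa, Giga and Kashiwabara [5]. Their Theorem 1.1 is the existence, uniqueness and estimate (1) under the hypotheses of Theorem 2, and their Lemma 1.4 is Theorem 2. To my knowledge, theirs is the only earlier proof.

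Theorem 1.1 of [5] is printed with $0<\varepsilon\le1$, but its proof requires $\varepsilon$ to be sufficiently small, as the abstract of [5] says. At $\varepsilon=1$ the statement would be large-data global regularity for the three-dimensional Navier–Stokes equations in a layer. Corollary 1.2 of [5] gives (1) for all $\varepsilon\le1$ if $u_\varepsilon$ is assumed to exist and $\|u\|_{E_1}+\|(v_\varepsilon,\varepsilon w_\varepsilon)\|_{E_1}\le C_0$. This also follows from Theorem 1, because for $\varepsilon>\varepsilon_0$ the left side of (1) is at most $C_0\le (C_0/\varepsilon_0)\varepsilon$.

### What is new

Each of the three parts of the proof in [5] is replaced.

1. **The uniform Stokes estimate.** This takes up most of [5]. There it requires explicit resolvent kernels, a three-part decomposition of the resolvent, inversion of a boundary operator, bounded imaginary powers, the Dore–Venni theorem and a compactness argument. Here it follows from the heat equation by stretching the variable $z$ (Lemma 5). We treat only small $\varepsilon$, which is all the theorem needs, and do not reprove the bound on imaginary powers.
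2. **The nonlinear problem.** Gronwall's inequality and one contraction on the whole time interval replace an iteration over subintervals. This includes $T=\infty$.
3. **The regularity of $w$.** Horizontal difference quotients replace the appeal to an $H^\infty$-calculus and a well-posedness theory for (PE) in fractional Sobolev spaces.

The $o(\varepsilon)$ statement, and the validity of Theorem 1 without the restriction $1/p\le3/2-2/q$, are by-products not contained in [5].

Several ideas are borrowed. Rewriting the Stokes system as an unconstrained perturbation of the heat equation goes back to Grubb and Solonnikov [8] and to Liu, Liu and Pego [12]. The latter authors showed that in $L^2$ the perturbation has relative bound less than one. The hydrostatic Stokes operator was treated as a perturbation of the Laplacian in [6]. The multiplier argument in Lemma 4, the mixed norms of Section 3 and the use of a heat equation for $w$ come from [3]; see also [10].

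### Quoted results

Besides textbook facts on Sobolev and Besov spaces, we use the following.

**(H) Maximal regularity for the heat equation** [2, 13]. Let $f\in E_0(T)$. Let either $a=0$, or $2-2/p>1/q$ and $a\in X$ with $a|_{\partial\Omega}=0$. There is a unique $\varphi\in E_1(T)$ with $(\partial_t-\Delta)\varphi=f$ and $\varphi(0)=a$, and

$$
\|\varphi\|_{E_1(T)}\le C(p,q)\big(\|f\|_{E_0(T)}+\|a\|_X\big),\qquad 0<T\le\infty .
$$

Odd reflection reduces this to the heat equation on a torus with mean-zero data. Note that $1/p+1/q\le1$ implies $2-2/p>1/q$.

**(M) The Marcinkiewicz multiplier theorem** [9, Proposition 4.5]. Let $m$ be smooth on $\mathbb R^n\setminus\{0\}$, and set $m(0)=0$. On a fixed rectangular $n$-torus, the Fourier multiplier $m$ has $L^q$ operator norm at most $C_q\max_{\alpha\in\{0,1\}^n}\sup_{\xi\neq0}|\xi^\alpha\partial^\alpha m(\xi)|$.

**(C) The method of continuity.** Let $A_\theta=A+\theta B$ be bounded operators between Banach spaces, with $\|U\|\le C\|A_\theta U\|$ for all $U$ and all $\theta\in[0,1]$. If $A_0$ is invertible, so is $A_1$.

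Unless stated otherwise, constants depend only on $p$ and $q$.

## 2. The Stokes system

Write $\nabla_\varepsilon=(\nabla_H,\varepsilon^{-1}\partial_z)$, $\operatorname{div}_\varepsilon=\nabla_\varepsilon\cdot$ and $\langle f,g\rangle=\int_\Omega f\cdot g$.

**Proposition 3.** *For all $1<p,q<\infty$ there are $\varepsilon_1\in(0,1]$ and $C$ with the following property. If $0<\varepsilon\le\varepsilon_1$, $0<T\le\infty$ and $F\in E_0(T)$, then*

$$
\partial_tU-\Delta U+\nabla_\varepsilon P=F,\qquad \operatorname{div}_\varepsilon U=0,\qquad U(0)=0\tag{3}
$$

*has a unique solution $(U,P)$ with $U\in E_1(T)$, and $\|U\|_{E_1(T)}\le C\|F\|_{E_0(T)}$.*

In this section, $\phi$ ranges over the Neumann eigenfunctions

$$
\phi=e^{ik\cdot x}\cos\big(n(z+1)\big),\qquad k\in\mathbb Z^2,\quad n\in\tfrac\pi2\mathbb N_0 .
$$

They satisfy $-\Delta\phi=\mu\phi$ with $\mu=|k|^2+n^2$, and $\partial_z\phi=0$ on $\partial\Omega$. An integrable function orthogonal to all of them vanishes.

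**Lemma 4.** *For $F\in L^q(\Omega)^3$ there is a unique mean-zero $P\in W^{1,q}(\Omega)$ with $\langle F-\nabla_\varepsilon P,\nabla_\varepsilon\phi\rangle=0$ for all $\phi$. The operator $Q_\varepsilon F=\nabla_\varepsilon P$ is bounded on $L^q$, uniformly in $\varepsilon$.*

*Proof.* Uniqueness follows from $\langle\nabla_\varepsilon P,\nabla_\varepsilon\phi\rangle=(|k|^2+n^2/\varepsilon^2)\langle P,\phi\rangle$.

For existence, reflect $F_H$ evenly and $F_3$ oddly across $z=-1$. This gives a field on $\mathbb T^2\times\mathbb R/4\mathbb Z$. Solve $\operatorname{div}_\varepsilon\nabla_\varepsilon P=\operatorname{div}_\varepsilon F$ there by Fourier series. The map $F\mapsto\nabla_\varepsilon P$ has symbol $m(\xi_1,\xi_2,\xi_3/\varepsilon)$, where $m(\xi)=\xi\otimes\xi/|\xi|^2$. The bound in (M) is invariant under dilation of a coordinate, so it is independent of $\varepsilon$.

Finally, $(F-\nabla_\varepsilon P)\cdot\nabla_\varepsilon\phi$ is even and has integral zero over the torus. So it has integral zero over $\Omega$. ∎

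The next lemma is the main point of the paper.

**Lemma 5.** *Let $0<\varepsilon\le\kappa\le1$. There is a linear map $K:W^{2,q}(\Omega)^3\to L^q(\Omega)^3$ such that*

$$
\|KU\|_q\le C\kappa^{1-1/q}\|U\|_{2,q}+C_\kappa\|U\|_q ,\tag{4}
$$

*where $C$ depends only on $q$, and $C_\kappa$ only on $q$ and $\kappa$. If $U|_{\partial\Omega}=0$, then for all $\phi$*

$$
\langle\Delta U,\nabla_\varepsilon\phi\rangle=-\mu\langle U,\nabla_\varepsilon\phi\rangle+\langle KU,\nabla_\varepsilon\phi\rangle .\tag{5}
$$

*Proof.* Let $g=\partial_zU_H$. Stretch the two boundary strips of width $2\kappa$ over the whole layer by setting

$$
G(x,z)=\sum_\pm\frac{1\pm z}2\,g\big(x,\pm(1-\kappa)+\kappa z\big),\qquad KU=(\partial_zG,\,-\varepsilon\operatorname{div}_HG).
$$

The change of variables multiplies $L^q$ norms by at most $\kappa^{-1/q}$. Hence

$$
\|KU\|_q\le C\kappa^{-1/q}\big(\|g\|_q+\kappa\|\partial_zg\|_q+\varepsilon\|\nabla_Hg\|_q\big).
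$$

Since $\varepsilon\le\kappa$ and $\|g\|_q\le\kappa\|U\|_{2,q}+C_\kappa\|U\|_q$, this gives (4).

On $\partial\Omega$ we have $U=0$, $\partial_z\phi=0$ and $G=g$. Green's formula, followed by an integration by parts in $x$, gives

$$
\begin{aligned}
\langle\Delta U+\mu U,\nabla_\varepsilon\phi\rangle
&=\int_{\mathbb T^2}g\cdot\nabla_H\phi\,\Big|_{z=-1}^{z=1}dx
=\int_\Omega\partial_z(G\cdot\nabla_H\phi)\\
&=\int_\Omega\big(\partial_zG\cdot\nabla_H\phi-\operatorname{div}_HG\;\partial_z\phi\big)
=\langle KU,\nabla_\varepsilon\phi\rangle .
\end{aligned}
$$

This is (5). ∎

**Proof of Proposition 3.** It suffices to treat finite $T$ with constants independent of $T$. The solutions for different $T$ then agree by uniqueness and give the case $T=\infty$.

*Step 1: removing the constraint.* Suppose that $U\in E_1(T)$ and $P$ satisfy the first equation of (3) and that $U(0)=0$. Put

$$
c_\phi(t)=\langle U,\nabla_\varepsilon\phi\rangle=-\langle\operatorname{div}_\varepsilon U,\phi\rangle .
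$$

By (5),

$$
c_\phi'+\mu c_\phi=\langle F+KU-\nabla_\varepsilon P,\nabla_\varepsilon\phi\rangle,\qquad c_\phi(0)=0 .
$$

So $\operatorname{div}_\varepsilon U=0$ if and only if $\nabla_\varepsilon P=Q_\varepsilon(F+KU)$. Thus (3) is equivalent to

$$
(\partial_t-\Delta+Q_\varepsilon K)U=(I-Q_\varepsilon)F,\qquad U\in E_1(T),\quad U(0)=0 .\tag{6}
$$

*Step 2: solving (6).* Let $U\in E_1(T)$ with $U(0)=0$. For $0\le\theta\le1$, put $f=(\partial_t-\Delta+\theta Q_\varepsilon K)U$. By (H), Lemma 4 and (4), for $t\le T$,

$$
\|U\|_{E_1(t)}\le C\|f\|_{E_0(t)}+C\kappa^{1-1/q}\|U\|_{E_1(t)}+C_\kappa\|U\|_{E_0(t)} .
$$

Fix $\kappa=\kappa(p,q)$ so that $C\kappa^{1-1/q}\le\frac12$. For all $\varepsilon\le\kappa$ we obtain

$$
\|U\|_{E_1(t)}\le C\|f\|_{E_0(t)}+C\|U\|_{E_0(t)} .\tag{7}
$$

Since $\|U\|_{E_0(t)}^p\le C\int_0^t\|U\|_{E_1(\tau)}^p\,d\tau$, Gronwall's inequality gives $\|U\|_{E_1(T)}\le Ce^{CT}\|f\|_{E_0(T)}$. By (H) and (C), problem (6) is uniquely solvable, and hence so is (3).

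*Step 3: independence of $T$.* Let $U$ solve (3). By (6) and (7),

$$
\|U\|_{E_1(T)}\le C\|F\|_{E_0(T)}+C\|U\|_{E_0(T)} .\tag{8}
$$

Suppose first that $q\ge2$. Test (3) with $U$ and use the Poincaré inequality $\|U\|_2\le\|\nabla U\|_2$. This gives

$$
\|U(t)\|_2\le\int_0^te^{-(t-\tau)}\|F(\tau)\|_2\,d\tau ,
$$

so $\|U\|_{L^p(0,T;L^2)}\le C\|F\|_{E_0(T)}$. Now insert $\|U\|_q\le\eta\|U\|_{2,q}+C_\eta\|U\|_2$ into (8), with $\eta$ small. The required estimate follows.

For $q<2$ we use duality, and require also $\varepsilon\le\kappa(p',q')$. Let $F'\in L^{p'}(0,T;L^{q'})$. The case just proved, with time reversed, gives a solution of

$$
-\partial_t\Phi-\Delta\Phi+\nabla_\varepsilon P'=F',\qquad\operatorname{div}_\varepsilon\Phi=0,\qquad\Phi|_{\partial\Omega}=0,\qquad\Phi(T)=0 ,
$$

with $\|\Phi\|_{L^{p'}L^{q'}}\le C\|F'\|_{L^{p'}L^{q'}}$. Integration by parts gives $\int_0^T\langle U,F'\rangle=\int_0^T\langle F,\Phi\rangle$. Hence $\|U\|_{E_0(T)}\le C\|F\|_{E_0(T)}$, and (8) completes the proof. ∎

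## 3. Products and a Gronwall lemma

Let $r\in[q,\infty)$ satisfy

$$
\frac1p+\frac2q-\frac1r\le1 .\tag{9}
$$

For Theorem 1 we take $r=q$, and (9) becomes $1/p+1/q\le1$. For Theorem 2 we take $r=\max(2,q)$, and (9) becomes (2). Put

$$
Z=L^{2q}\big(\mathbb T^2;L^r(-1,1)\big),\qquad [f]=\|\nabla f\|_Z .
$$

If $a$ vanishes on $\partial\Omega$, then $\sup_z|a|\le\int_{-1}^1|\partial_za|\,dz$. Hölder's inequality therefore gives

$$
\|ac\|_q\le C\|\partial_za\|_Z\|c\|_Z .\tag{10}
$$

If $b=(b_H,b_3)$ vanishes on $\partial\Omega$ and $\operatorname{div}_\varepsilon b=0$, then $\partial_z(b_3/\varepsilon)=-\operatorname{div}_Hb_H$. So (10) yields, uniformly in $\varepsilon$,

$$
\|b\cdot\nabla_\varepsilon f\|_q\le C[b_H][f] .\tag{11}
$$

**Lemma 6.** *We have $[f]^2\le C\|f\|_X\|f\|_{2,q}$ for $f\in W^{2,q}(\Omega)$. Consequently, $\|[f]\|_{L^{2p}(0,T)}\le C\|f\|_{E_1(T)}$ for $f\in E_1(T)$.*

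*Proof.* Extend $f$ from a period box to $\mathbb R^3$ by an operator bounded on $L^q$ and $W^{2,q}$, and hence on $X$. Let $f=\sum_{j\ge0}f_j$ be its Littlewood–Paley decomposition. Then $\nabla f_j=2^{4j}\chi(2^j\cdot)*f_j$ for a fixed vector-valued Schwartz function $\chi$. Young's inequality in $z$ and then in $x$, together with (9), gives

$$
[f_j]\le C2^{j(1+2/q-1/r)}\|f_j\|_{L^q}\le C2^{j(2-1/p)}\|f_j\|_{L^q}
\le C\min\big(2^{j/p}\|f\|_X,\ 2^{-j/p}\|f\|_{2,q}\big).
$$

The sum over $j$ is at most $C\|f\|_X^{1/2}\|f\|_{2,q}^{1/2}$. Integration in time gives the second claim. ∎

**Lemma 7.** *Let $f\in E_1(T)$, $A\ge0$ and $0\le m\in L^{2p}(0,T)$. Suppose that*

$$
\|f\|_{E_1(t)}\le A+\big\|m\,[f]\big\|_{L^p(0,t)}\qquad(0<t<T).
$$

*Then $\|f\|_{E_1(T)}\le CA\exp\big(C\|m\|_{L^{2p}}^{2p}\big)$.*

*Proof.* By Lemma 6, $m[f]\le\frac12\|f\|_{2,q}+Cm^2\|f\|_X$. After absorbing the first term, we find that $y(t)=\|f\|_{E_1(t)}^p$ satisfies $y(t)\le CA^p+C\int_0^tm^{2p}y\,d\tau$. Apply Gronwall's inequality. ∎

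## 4. Proof of Theorem 1

Let $\varepsilon\le\varepsilon_1$ and $M=\|u\|_{E_1(T)}$. We work in the Banach space

$$
\mathcal U=\{U\in E_1(T):\ \operatorname{div}_\varepsilon U=0,\ U(0)=0\},\qquad\|\cdot\|=\|\cdot\|_{E_1(T)} .
$$

Let $S:E_0(T)\to\mathcal U$ be the solution operator of (3). Proposition 3, applied on $(0,t)$, gives $\|SF\|_{E_1(t)}\le C\|F\|_{E_0(t)}$ for all $t\le T$.

**The linearized equation.** For $b\in E_1(T)$ with $\operatorname{div}_\varepsilon b=0$, define

$$
L_bU=S(b\cdot\nabla_\varepsilon U+U\cdot\nabla_\varepsilon b).
$$

This operator is bounded on $\mathcal U$ by (11) and Lemma 6. For $0\le\theta\le1$, (11) also gives

$$
\|U\|_{E_1(t)}\le\|(I+\theta L_b)U\|+C\big\|[b][U]\big\|_{L^p(0,t)} .
$$

By Lemmas 6 and 7 and (C), the operator $I+L_b$ is invertible on $\mathcal U$, and

$$
\|(I+L_b)^{-1}\|\le C\exp\big(C\|b\|^{2p}\big).\tag{12}
$$

**The equation for the error.** Put $a=(v,\varepsilon w)$ and $R=\partial_tw-\Delta w+u\cdot\nabla w$. By (11) and Lemma 6, $\|R\|_{E_0(T)}\le C(M+M^2)$. By (PE),

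$$
\partial_ta-\Delta a+a\cdot\nabla_\varepsilon a+\nabla_\varepsilon\Pi=\varepsilon Re_3,\qquad\operatorname{div}_\varepsilon a=0 .
$$

System (SNS) is the same system for $(v_\varepsilon,\varepsilon w_\varepsilon)$, with right side zero. Thus $u_\varepsilon\in E_1(T)$ solves (SNS) with $u_\varepsilon(0)=u(0)$ if and only if $U=(v_\varepsilon-v,\varepsilon(w_\varepsilon-w))$ lies in $\mathcal U$ and

$$
(I+L_a)U=-\varepsilon S(Re_3)-S(U\cdot\nabla_\varepsilon U).\tag{13}
$$

**Existence.** Write (13) as $U=U^*+B(U,U)$, where

$$
U^*=-\varepsilon(I+L_a)^{-1}S(Re_3),\qquad B(U,U')=-(I+L_a)^{-1}S(U\cdot\nabla_\varepsilon U').
$$

By (11), (12) and Lemma 6, there is $C_1=C_1(p,q,M)$ with

$$
\|U^*\|\le C_1\varepsilon,\qquad\|B(U,U')\|\le C_1\|U\|\|U'\| .
$$

If $4C_1^2\varepsilon<1$, then $U\mapsto U^*+B(U,U)$ maps the closed ball $\|U\|\le2\|U^*\|$ into itself and is a contraction there. Its fixed point solves (13) and satisfies (1).

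**Uniqueness.** If $U^1,U^2\in\mathcal U$ both solve (13), then $(I+L_b)(U^1-U^2)=0$ with $b=a+\frac12(U^1+U^2)$. So $U^1=U^2$ by (12).

**The rate $o(\varepsilon)$.** Since $\|U\|\le2\|U^*\|$, it suffices to show that $\|S(Re_3)\|\to0$ as $\varepsilon\to0$. For $\rho\in C_c^\infty((0,T)\times\Omega)$, put $\Theta=\int_{-1}^z\rho$. Then

$$
\rho e_3=\nabla_\varepsilon(\varepsilon\Theta)-\varepsilon(\nabla_H\Theta,0),
$$

and $S$ annihilates the first term. Therefore

$$
\|S(Re_3)\|\le C\|R-\rho\|_{E_0(T)}+C\varepsilon\|\nabla_H\Theta\|_{E_0(T)} .
$$

Let $\varepsilon\to0$, and then let $\rho\to R$ in $E_0(T)$. ∎

## 5. Proof of Theorem 2

Now $r=\max(2,q)$. Constants may also depend on $s$, $\|v\|_{E_1(T)}$, $\|v_0\|_{B^s_{q,p}}$ and $\|w_0\|_X$. For $h\in\mathbb R^2$ with $0<|h|\le1$, put

$$
\tau_hf(x,z)=f(x+h,z),\qquad\delta_h=\tau_h-I .
$$

Fix $\sigma\in(1/q,1)$ with $2-2/p+\sigma\le s$. Interpolating the bounds $\|\delta_hf\|_X\le2\|f\|_X$ and $\|\delta_hf\|_X\le C|h|\|f\|_{B^{3-2/p}_{q,p}}$ gives

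$$
\|\delta_hv_0\|_X\le C|h|^\sigma .
$$

We also need the following trace inequality, obtained by averaging over a boundary strip of width $\eta\in(0,1]$:

$$
\|g(\cdot,\pm1)\|_{L^q(\mathbb T^2)}\le\eta^{-1/q}\|g\|_q+\eta^{1-1/q}\|\partial_zg\|_q .\tag{14}
$$

### Step 1: horizontal regularity is propagated

The difference $d=\delta_hv$ satisfies

$$
(\partial_t-\Delta)d+\nabla_H\delta_h\Pi=f,\qquad f=-\delta_hu\cdot\nabla\tau_hv-u\cdot\nabla d .
$$

By (11) with $\varepsilon=1$, we have $\|f\|_q\le C[v][d]$. Average the equation in $z$ and take the horizontal divergence. Since $\operatorname{div}_H\bar d=0$,

$$
\Delta_H\delta_h\Pi=\operatorname{div}_H\Big(\bar f+\tfrac12\,\partial_zd\,\big|_{z=-1}^{z=1}\Big).
$$

By (M) and (14),

$$
\|\nabla_H\delta_h\Pi\|_q\le C\big([v][d]+\eta^{-1/q}\|\partial_zd\|_q+\eta^{1-1/q}\|d\|_{2,q}\big).
$$

Apply (H) to $d$, and fix $\eta$ small enough to absorb the last term. Since $\|\partial_zd\|_{E_0(T)}\le C|h|$, we get

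$$
\|d\|_{E_1(t)}\le C|h|^\sigma+C\big\|[v][d]\big\|_{L^p(0,t)} .
$$

Lemmas 6 and 7 now give

$$
\|\delta_hv\|_{E_1(T)}\le C|h|^\sigma .\tag{15}
$$

### Step 2: the boundary values of $\partial_zv$ have one horizontal derivative

Let

$$
\beta(t,x,z)=\sum_\pm\frac{1\pm z}2\,\partial_zv(t,x,\pm1).
$$

By (14), $\beta\in E_0(T)$. Apply (14) to $g=\delta_h^2\partial_zv$ with $\eta=|h|$. We have $\|g\|_q\le C|h|\|\delta_hv\|_{2,q}$ and $\|\partial_zg\|_q\le C\|\delta_hv\|_{2,q}$. So (15) yields

$$
\|\delta_h^2\beta\|_{E_0(T)}\le C|h|^{1+\sigma-1/q}.
$$

Because $\delta_{2h}-2\delta_h=\delta_h^2$, consecutive terms of the sequence $2^n\delta_{2^{-n}e_j}\beta$ differ by at most $C2^{-n(\sigma-1/q)}$ in $E_0(T)$, for $j=1,2$. Since $\sigma>1/q$, these difference quotients converge. Hence

$$
\|\nabla_H\beta\|_{E_0(T)}\le C .\tag{16}
$$

### Step 3: a heat equation for $w$

Let $Jf=\int_{-1}^z(f-\bar f)$. Then $w=-\operatorname{div}_HJv$ and $J\nabla_H\Pi=0$. Moreover,

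$$
J\partial_z^2v=\partial_zv-\beta=\partial_z^2Jv-\beta .
$$

Applying $\operatorname{div}_HJ$ to (PE) therefore gives, in the sense of distributions,

$$
(\partial_t-\Delta)w=\operatorname{div}_H\beta+\operatorname{div}_HJ(v\cdot\nabla_Hv+w\,\partial_zv).
$$

We use the identity

$$
\operatorname{div}_H(v\cdot\nabla_Hv)=\operatorname{div}_H(v\operatorname{div}_Hv)-2\det\nabla_Hv .
$$

It is immediate for smooth $v$, and extends by density because $\nabla v(t)\in Z\subset L^2$ for almost every $t$. Since $\operatorname{div}_Hv=-\partial_zw$, we obtain

$$
(\partial_t-\Delta)w=f_0+\operatorname{div}_H\Gamma(v,w),\tag{17}
$$

where

$$
f_0=\operatorname{div}_H\beta-2J\det\nabla_Hv,\qquad\Gamma(a,c)=J(c\,\partial_za-a\,\partial_zc).
$$

Because $r\ge2$, Hölder's inequality gives $\|J(ac)\|_q\le C\|a\|_Z\|c\|_Z$. Together with (16) and Lemma 6, this shows that $\|f_0\|_{E_0(T)}\le C$.

If $a$ and $c$ vanish on $\partial\Omega$, then $J\partial_z(ac)=ac$, so

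$$
\Gamma(a,c)=2J(c\,\partial_za)-ac=ac-2J(a\,\partial_zc).
$$

With (10), it follows that

$$
\|\Gamma(a,c)\|_q\le C\min\big(\|\partial_za\|_Z\|c\|_Z,\ \|a\|_Z\|\partial_zc\|_Z\big).\tag{18}
$$

In particular $\|\Gamma(v,w)\|_q\le C[v]^2$, so $\Gamma(v,w)\in E_0(T)$.

By (H) there are $\omega,\psi\in E_1(T)$, with norms at most $C$, such that

$$
(\partial_t-\Delta)\omega=f_0,\quad\omega(0)=w_0,\qquad\qquad(\partial_t-\Delta)\psi=\Gamma(v,w),\quad\psi(0)=0 .
$$

Then

$$
w=\omega+\operatorname{div}_H\psi .\tag{19}
$$

Indeed, after mollification in $x$, both sides lie in $E_1(T)$. By (17) they solve the same heat equation with the same initial value.

### Step 4: $\nabla_H\psi\in E_1(T)$

Let $D=|h|^{-1}\delta_h$. Then $D\psi\in E_1(T)$, $D\psi(0)=0$, and

$$
(\partial_t-\Delta)D\psi=\Gamma(\tau_hv,Dw)+\Gamma(Dv,w).
$$

We have $\|Dv\|_Z+\|\partial_zw\|_Z\le C[v]$, and (19) gives $\|Dw\|_Z\le C([\omega]+[D\psi])$. Use the first bound in (18) for the first term on the right, and the second bound for the second term. This gives

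$$
\|(\partial_t-\Delta)D\psi\|_q\le C[v]\big([\omega]+[v]\big)+C[v][D\psi] .
$$

By (H) and Lemma 6,

$$
\|D\psi\|_{E_1(t)}\le C+C\big\|[v][D\psi]\big\|_{L^p(0,t)} .
$$

Lemma 7 now bounds $D\psi$ in $E_1(T)$, uniformly in $h$. Since $E_1(T)$ is reflexive, $\nabla_H\psi\in E_1(T)$. By (19), $w\in E_1(T)$ and $\|w\|_{E_1(T)}\le C$. ∎
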